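\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3.5cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\UT}{UT}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\title{Polycyclic groups with uniformly almost flat coset spaces: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Guo and Tointon's theorem that a virtually polycyclic group whose finite coset spaces all have polynomially large diameter is virtually nilpotent, including their bound on the Hirsch length. The proof shows that every other virtually polycyclic group has arbitrarily large finite coset spaces of logarithmic diameter. We also recover their theorem on residually torsion-free nilpotent groups.
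\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Gromov's theorem \cite{gromov}, the finitely generated groups of polynomial growth are exactly the virtually nilpotent ones. The polycyclic case of this is older, and is due to Wolf \cite{wolf}. This paper concerns a version of Wolf's theorem in which the hypothesis refers only to the actions of the group on finite sets.

Throughout, $\N=\{1,2,\ldots\}$, and generating sets denoted $S$ or $T$ are finite, symmetric and contain the identity. If $G=\langle S\rangle$ and $H\le G$ has finite index, we put
\[
\diam_S(G/H)=\min\{n\in\N:S^nH=G\}.
\]
The notations $X\ll Y$, $Y\gg X$ and $X=O(Y)$ all mean that $X$ is at most a constant times $Y$. The constant may depend on the groups and generators that have been fixed, but never on the varying subgroup or on the integer that parametrises it.

Breuillard and Tointon \cite{bt} described the finite groups whose diameter is at least a power of their order, calling them \emph{almost flat}, and Khukhro and Valette \cite{kv} studied residually finite groups with a sequence of such quotients. Guo and Tointon \cite{gt} then asked what happens when the diameter bound is imposed uniformly. In their terminology, $G$ has \emph{uniformly $\alpha$-almost flat coset spaces} if
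\begin{equation}\label{eq:flat}
\diam_S(G/H)\gg[G:H]^\alpha
\end{equation}
as $H$ ranges over the finite-index subgroups of $G$. It has \emph{uniformly $\alpha$-almost flat quotients} if \eqref{eq:flat} holds as $H$ ranges over the normal ones.

Since $[G:H]\le|S^{\diam_S(G/H)}|$, polynomial growth of degree $d$ gives \eqref{eq:flat} with $\alpha=1/d$. Guo and Tointon proved the following two converses, in which $h$ denotes Hirsch length.

\begin{thm}[Guo--Tointon {\cite[Theorem 1.5]{gt}}]\label{thm:poly}
Let $d\in\N$, and let $G$ be an infinite virtually polycyclic group with uniformly $(1/d)$-almost flat coset spaces. Then some finite-index subgroup $N\le G$ is nilpotent and satisfies $h(N)+h([N,N])\le d$.
\end{thm}

\begin{thm}[Guo--Tointon {\cite[Theorem 1.6]{gt}}]\label{thm:resid}
Let $d\in\N$, and let $G$ be finitely generated and residually torsion-free nilpotent, with uniformly $(1/d)$-almost flat quotients. Then $G$ is nilpotent and $h(G)\le d$. If its coset spaces are also uniformly $(1/d)$-almost flat, then $h(G)+h([G,G])\le d$.
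\end{thm}

The proof of Theorem \ref{thm:poly} in \cite{gt} is long. Its coset spaces come from primes supplied by the Frobenius density theorem, and their diameters are estimated using a result of \cite{bt} that rests on Breuillard, Green and Tao's structure theorem for approximate groups \cite{bgt}. Guo \cite{guo} has since extended the qualitative statement to finitely generated soluble and linear groups, again using \cite{bgt}.

Our aim is to prove both theorems using only linear algebra and textbook facts about polycyclic and nilpotent groups, all of which are stated in Section \ref{sec:basic}. We obtain the virtual nilpotence in Theorem \ref{thm:poly} in the following stronger form.

\begin{thm}\label{thm:log}
Let $G=\langle S\rangle$ be virtually polycyclic but not virtually nilpotent. Then there are finite-index subgroups $H_n\le G$ with $[G:H_n]\to\infty$ and
\[
\diam_S(G/H_n)\ll\log[G:H_n].
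\]
\end{thm}

The logarithm is best possible, because $|S^n|\le|S|^n$. The bounds on Hirsch length come from the next result, which is essentially the torsion-free case of \cite[Propositions 1.8 and 1.9]{gt}.

\begin{prop}\label{prop:nilp}
Let $N=\langle S\rangle$ be a torsion-free nilpotent group, and write $h=h(N)$ and $h'=h([N,N])$. For every large enough prime $p$ there are finite-index subgroups $H_p\le K_p\le N$, with $K_p$ normal in $N$, such that
\[
\diam_S(N/K_p)\le\diam_S(N/H_p)\ll p,\qquad[N:K_p]\gg p^h,\qquad[N:H_p]\gg p^{h+h'}.
\]
\end{prop}

The main simplification is in the choice of subgroups for Theorem \ref{thm:log}. If $M\in\GL_k(\Z)$ has an eigenvalue outside the unit circle, then the lattice $(M^n-2I)\Z^k$ has exponentially large index in $\Z^k$, yet each of its cosets has a representative with $O(n)$ bounded digits `in base $M$'. This replaces both the density theorem and the approximate groups. Moreover, the lattice is preserved by every integer matrix that commutes with $M$. We therefore need only a split extension $\Z^k\rtimes C$ in which $M$ comes from a central element of $C$, with no further information about $C$, and a minimal counterexample provides one directly. For Proposition \ref{prop:nilp} we take the subgroup generated by a few $p$th powers and bound its index by reducing matrices modulo $p^2$. This replaces the Lie theory used in \cite{gt}.

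Several ingredients have earlier sources. Induction on the Hirsch length and the use of invariant sublattices are already in \cite{gt}. So are Lemma \ref{lem:virtual}, the base-$m$ expansion of commutators in Lemma \ref{lem:powers}, and the use of unitriangular matrices modulo $p$. Our digits are a matrix version of R\'enyi's $\beta$-expansions \cite{renyi}. In dimension one, Hayez, Kaiser and Valette \cite{hkv} used moduli of the form $m^n-1$ to find quotients of $\mathrm{BS}(1,m)$ that are not almost flat. Proposition \ref{prop:structure} is a variant of a theorem of Groves \cite{groves}, which Breuillard \cite{breuillard} applied to growth, and its splitting step is classical in spirit. Guo \cite{guo} also reduces to split extensions, using work of Robinson and Wilson \cite{rw}. We prove everything we need from these sources.

\section{Basic properties of coset spaces and polycyclic groups}\label{sec:basic}

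By a \emph{virtual quotient} of $G$ we mean a quotient of a finite-index subgroup of $G$. A virtual quotient of a virtual quotient of $G$ is again a virtual quotient of $G$.

\begin{lem}\label{lem:virtual}
Let $G_0$ have finite index in $G=\langle S\rangle$, and let $\pi$ be a homomorphism from $G_0$ onto $\Gamma=\langle T\rangle$. As $H$ ranges over the finite-index subgroups of $\Gamma$, we have
\[
[\Gamma:H]\le[G:\pi^{-1}(H)]<\infty\qquad\text{and}\qquad\diam_S(G/\pi^{-1}(H))\ll\diam_T(\Gamma/H).
\]
\end{lem}

\begin{proof}
The first claim holds because $[G_0:\pi^{-1}(H)]=[\Gamma:H]$. For the second, fix $m$ such that $S^mG_0=G$ and $S^m$ contains a preimage of each element of $T$. If $T^nH=\Gamma$ then $S^{m+mn}\pi^{-1}(H)=G$.
\end{proof}

Thus having uniformly $\alpha$-almost flat coset spaces is independent of the generating set and passes to virtual quotients. Taking $G_0=G$, we see likewise that having uniformly $\alpha$-almost flat quotients is independent of the generating set and passes to quotients.

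We write $[x,y]=x^{-1}y^{-1}xy$ and $[x_1,\ldots,x_c]=[[x_1,\ldots,x_{c-1}],x_c]$, and we denote the lower central series of $G$ by $G=\gamma_1(G)\ge\gamma_2(G)\ge\cdots$. We shall use the following standard facts.

\begin{enumerate}
\item[(F1)] Subgroups and quotients of a virtually polycyclic group are virtually polycyclic, and in particular finitely generated. Such a group has a torsion-free polycyclic subgroup of finite index. Hirsch length is additive in extensions, is unchanged on passing to a finite-index subgroup, and is zero only for finite groups. Finitely generated nilpotent groups are polycyclic. See \cite[Chapter 1]{segal}.
\item[(F2)] If $N=\langle X\rangle$ is nilpotent of class $c$, then the map $N^c\to\gamma_c(N)$ given by $(x_1,\ldots,x_c)\mapsto[x_1,\ldots,x_c]$ is a homomorphism in each variable, and its values on $X^c$ generate the central subgroup $\gamma_c(N)$. Here $N^c$ and $X^c$ are Cartesian powers. See \cite[Chapter 5]{tointon}.
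\item[(F3)] Every finitely generated torsion-free nilpotent group embeds, for some $k$, in the group $\UT_k(\Z)$ of upper unitriangular integer matrices. See \cite{jennings} or \cite[Chapter 5]{segal}.
\item[(F4)] (Kronecker.) If no eigenvalue of $M\in\GL_k(\Z)$ has modulus greater than $1$, then all its eigenvalues are roots of unity. Indeed, the characteristic polynomials of $M,M^2,\ldots$ then have bounded integer coefficients, so each eigenvalue has only finitely many distinct powers.
\end{enumerate}

\section{Nilpotent and residually nilpotent groups}

This section contains the proofs of Proposition \ref{prop:nilp} and Theorem \ref{thm:resid}. We need one lemma to bound diameters from above and one to bound indices from below.

\begin{lem}\label{lem:powers}
Let $N=\langle S\rangle$ be nilpotent. If $m\in\N$ and $H\le N$ are such that $g^m\in H[N,N]$ for all $g\in N$, then $N=S^{O(m)}H$.
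\end{lem}

\begin{proof}
We use induction on the class $c$ of $N$, the trivial group being the base case. Let $u=[s_1,\ldots,s_c]$ with $s_i\in S$, and choose $h_i\in H\cap s_i^m[N,N]$. By (F2) a commutator of weight $c$ is a homomorphism in each entry with values in an abelian group, so it depends on its entries only modulo $[N,N]$. Hence
\[
u^{m^c}=[s_1^m,\ldots,s_c^m]=[h_1,\ldots,h_c]\in H.
\]
For $0\le j<c$ and $0\le\ell<m$ we also have
\[
u^{\ell m^j}=[s_1^m,\ldots,s_j^m,s_{j+1}^{\ell},s_{j+2},\ldots,s_c]\in S^{O(m)}.
\]
Reducing an exponent modulo $m^c$ and expanding it in base $m$, we find that every power of $u$ lies in $S^{O(m)}(H\cap\gamma_c(N))$. The finitely many elements $u$ generate the central subgroup $\gamma_c(N)$, so $\gamma_c(N)\subseteq S^{O(m)}H$. The induction hypothesis for $N/\gamma_c(N)$ gives $N=S^{O(m)}\gamma_c(N)H$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:congruence}
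Fix a subgroup $L\le\UT_k(\Z)$. For $q\in\N$, the image of $L$ in $\UT_k(\Z/q\Z)$ has order $\gg q^{h(L)}$.
\end{lem}

\begin{proof}
Number the positions above the diagonal so that those nearer the diagonal come first. Over either $\Z$ or $\Z/q\Z$, the unitriangular matrices that vanish in the first $j-1$ positions form a subgroup $U_j$, on which the $j$th entry is an additive homomorphism with kernel $U_{j+1}$. Let $a_j\Z$, with $a_j\ge0$, be the image of $L\cap U_j$ under this homomorphism. By additivity of Hirsch length, exactly $h(L)$ of the $a_j$ are non-zero.

Now intersect the image of $L$ modulo $q$ with the subgroups $U_j$. The $j$th factor of the resulting series is a subgroup of $\Z/q\Z$ containing the residue of $a_j$, so it has order at least $q/a_j$ whenever $a_j\ne0$. Multiplying these bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nilp}]
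By (F3) we may assume that $N\le\UT_k(\Z)$. Write $N'=[N,N]$ and $r=h-h'$. Choose $x_1,\ldots,x_r\in N$ whose images form a basis of a free abelian subgroup of finite index, say $e$, in $N/N'$. For a prime $p\ge k$, put
\[
H_p=\langle x_1^p,\ldots,x_r^p\rangle,\qquad K_p=\{g\in N:g\equiv I\bmod p\}.
\]
Every $(ep)$th power lies in $H_pN'$, so Lemma \ref{lem:powers} shows that $H_p$ has finite index and that $\diam_S(N/H_p)\ll p$. Since $(x_i-I)^k=0$ and $p\ge k$, the binomial theorem gives $x_i^p\equiv I\bmod p$, so $H_p\le K_p$. Lemma \ref{lem:congruence} gives $[N:K_p]\gg p^h$.

It remains to bound $[N:H_p]$. The generators of $H_p$ are independent modulo $N'$, so $H_p\cap N'=[H_p,H_p]$. Any two integer matrices congruent to $I$ modulo $p$ commute modulo $p^2$, so every element of $H_p\cap N'$ is congruent to $I$ modulo $p^2$. Lemma \ref{lem:congruence}, with $L=N'$ and $q=p^2$, therefore gives $[N':H_p\cap N']\gg p^{2h'}$. Hence
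\[
[N:H_p]=[N:H_pN']\,[N':H_p\cap N']\gg p^r\cdot p^{2h'}=p^{h+h'}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:resid}]
Each torsion-free nilpotent quotient $N$ of $G$ has uniformly $(1/d)$-almost flat quotients. Applying \eqref{eq:flat} to the subgroups $K_p$ gives $p\gg p^{h(N)/d}$ for all large primes $p$, so $h(N)\le d$. We may therefore choose a torsion-free nilpotent quotient $G/K$ of greatest Hirsch length.

Suppose that $1\ne g\in K$, and choose a torsion-free nilpotent quotient $G/L$ with $g\notin L$. Then $G/(K\cap L)$ is torsion-free nilpotent, and its normal subgroup $K/(K\cap L)$ is non-trivial and hence infinite. Thus $h(G/(K\cap L))>h(G/K)$, a contradiction. It follows that $G$ is itself torsion-free nilpotent, with $h(G)\le d$. The last assertion of the theorem follows on applying \eqref{eq:flat} to the subgroups $H_p$ of $G$.
\end{proof}

\section{Groups of the form $\Z^k\rtimes C$}

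We now construct the coset spaces of logarithmic diameter. The group $\Z^k$ is written additively.

\begin{prop}\label{prop:digits}
Let $\Gamma=\Z^k\rtimes C$ be finitely generated. Suppose that a central element $t$ of $C$ acts on $\Z^k$ by a matrix $M$ having an eigenvalue $\lambda$ with $|\lambda|>1$. Then there is a generating set $T$ of $\Gamma$ such that, for all large $n$,
\[
H_n=(M^n-2I)\Z^k\rtimes C
\]
is a finite-index subgroup with $[\Gamma:H_n]\ge|\lambda|^n-2$ and $\diam_T(\Gamma/H_n)\le3n+1$.
\end{prop}

\begin{proof}
Write $P=M^n-2I$. The action of $C$ commutes with $M$, so it preserves $P\Z^k$, and $H_n$ is a subgroup. Let $\mu$ be an eigenvalue of $M$. Then $|\mu^n-2|\ge1$ for all $n$ if $|\mu|\le1$, and for all large $n$ if $|\mu|>1$. For large $n$, therefore, $P$ is non-singular and
\[
[\Gamma:H_n]=|\det P|=\prod_\mu|\mu^n-2|\ge|\lambda|^n-2.
\]

Give $\R^k$ the supremum norm, and let $\|M\|\ge1$ be the operator norm of $M$. Choose $T$ to contain $t$ and every vector in $\Z^k$ of norm at most $\|M\|+1$. The parallelepiped $P[0,1)^k$ is a fundamental domain for $P\Z^k$ in $\R^k$, so every left coset of $H_n$ contains a vector $v\in\Z^k$ of the form $v=Py$ with $y\in[0,1)^k$. Split the vectors $M^jy$ into their integer and fractional parts:
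\[
M^jy=a_j+y_j,\qquad a_j\in\Z^k,\quad y_j\in[0,1)^k.
\]
Then $a_0=0$, and the integer vectors
\[
a_{j+1}-Ma_j=My_j-y_{j+1}\qquad\text{and}\qquad v-a_n=y_n-2y
\]
have norm at most $\|M\|+1$, so they belong to $T$. Since $Ma_j=ta_jt^{-1}$ in $\Gamma$, induction gives $a_j\in T^{3j}$. Hence $v\in T^{3n+1}$.
\end{proof}

\begin{remark*}
We use $M^n-2I$ rather than $M^n-I$ so that eigenvalues on the unit circle cannot make the determinant small.
\end{remark*}

\section{Virtually polycyclic groups}

It remains to show that Proposition \ref{prop:digits} applies whenever virtual nilpotence fails.

\subsection{A split virtual quotient}

\begin{prop}\label{prop:structure}
Let $G$ be virtually polycyclic but not virtually nilpotent. Then $G$ has a virtual quotient $\Z^k\rtimes C$ in which some central element of $C$ acts on $\Z^k$ with an eigenvalue of modulus greater than $1$.
\end{prop}

\begin{proof}
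Among the virtual quotients of $G$ that are not virtually nilpotent, let $\Gamma$ have least Hirsch length. By (F1),
\begin{equation}\label{eq:minimal}
\text{$\Gamma/K$ is virtually nilpotent for every infinite normal subgroup $K$ of $\Gamma$.}
\end{equation}
Any finite-index subgroup of $\Gamma$ would serve equally well, so we may pass to such subgroups freely. In particular, we may assume that $\Gamma$ is torsion-free and polycyclic.

Among the abelian subgroups of $\Gamma$ whose normalisers have finite index, choose $A\cong\Z^k$ with $k$ as large as possible. The last non-trivial term of the derived series is a candidate, so $k\ge1$. Passing to the normaliser, we may assume that $A$ is normal. By \eqref{eq:minimal} and (F1), after passing to a finite-index subgroup containing $A$ we may also assume that $\Gamma/A$ is torsion-free nilpotent. Since $\Gamma$ is not abelian, $\Gamma/A$ is non-trivial, and so it has a central element $tA$ of infinite order. Let $M\in\GL_k(\Z)$ be the map $a\mapsto tat^{-1}$ on $A$. The conjugation action of $\Gamma$ on $A$ factors through $\Gamma/A$, so it commutes with $M$.

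\emph{We claim that no eigenvalue of $M$ is a root of unity.} Otherwise $\phi=M^n-I$ has non-zero kernel for some $n\in\N$. It also has non-zero image, for if $M^n=I$ then $\langle A,t^n\rangle$ is a normal abelian subgroup of rank $k+1$. Thus $\ker\phi$ and $\phi(A)$ are both infinite normal subgroups of $\Gamma$. Applying \eqref{eq:minimal} to each, we obtain a finite-index subgroup $\Delta\le\Gamma$ and $c\in\N$ such that
\[
\gamma_c(\Delta)\le\ker\phi\cap\phi(A).
\]
Given $g_1,\ldots,g_c\in\Delta$, the map $\psi:a\mapsto[a,g_1,\ldots,g_c]$ is an endomorphism of $A$ that commutes with $\phi$. It sends $A\cap\Delta$ into $\gamma_c(\Delta)\le\ker\phi$. Hence $\phi\psi$ vanishes on a finite-index subgroup of $\Z^k$, and so $\psi\phi=\phi\psi=0$. This means that $\psi$ vanishes on $\phi(A)$, and in particular on $\gamma_c(\Delta)$. Every commutator $[f_1,\ldots,f_c,g_1,\ldots,g_c]$ of elements of $\Delta$ is therefore trivial, so $\Delta$ is nilpotent. This contradicts the choice of $\Gamma$ and proves the claim.

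By the claim and (F4), $M$ has an eigenvalue of modulus greater than $1$. Let $C$ be the centraliser of $t$ in $\Gamma$, so that $t$ is central in $C$. The claim also shows that $I-M$ is non-singular, so $A\cap C$ is trivial and $AC=A\rtimes C$.

Finally, we check that $AC$ has finite index in $\Gamma$. Every conjugate of $t$ lies in the coset $At$. For $a,b\in A$ we have
\[
a(bt)a^{-1}=\big(b+(I-M)a\big)t,
\]
so $At$ splits into $|\det(I-M)|$ orbits under conjugation by $A$. If $ftf^{-1}$ and $gtg^{-1}$ lie in the same orbit, then $f\in AgC=gAC$. Hence $[\Gamma:AC]\le|\det(I-M)|$, and $AC$ is the required virtual quotient of $G$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Apply Proposition \ref{prop:digits} to the virtual quotient given by Proposition \ref{prop:structure}, and pull the resulting subgroups back to $G$ using Lemma \ref{lem:virtual}. For all large $n$ this gives a finite-index subgroup $H_n\le G$ with $[G:H_n]\ge|\lambda|^n-2$ and $\diam_S(G/H_n)\ll n$, where $|\lambda|>1$ is independent of $n$.
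\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
The conclusion of Theorem \ref{thm:log} is incompatible with \eqref{eq:flat}, so $G$ is virtually nilpotent. By (F1) it has a torsion-free nilpotent subgroup $N=\langle T\rangle$ of finite index, and by Lemma \ref{lem:virtual} the coset spaces of $N$ are uniformly $(1/d)$-almost flat. The subgroups $H_p$ of Proposition \ref{prop:nilp} therefore satisfy
\[
p\gg\diam_T(N/H_p)\gg[N:H_p]^{1/d}\gg p^{(h(N)+h([N,N]))/d}.
\]
Letting $p\to\infty$ gives $h(N)+h([N,N])\le d$.
\end{proof}

\end{document}
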